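\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,linktocpage]{hyperref}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bK}{{\mathbb K}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\fH}{{\mathfrak H}}
\newcommand{\G}{\Gamma}
\newcommand{\T}{\Theta}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\tr}{\operatorname{tr}}

\theoremstyle{definition}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
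\newtheorem{theorem}[proposition]{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title[Reflections and the primal cohomology]{Reflections and the primal cohomology of the theta divisor of an abelian fivefold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Izadi and Wang proved that the anti-invariant primal cohomology of the theta divisor of a very general principally polarized abelian fivefold is a simple Hodge structure of level $2$. We give a short proof by Picard--Lefschetz theory on Siegel space. It uses no Prym varieties, no limit mixed Hodge structures and no simplicity results in lower dimension.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $(A,\T)$ be a complex principally polarized abelian variety (ppav) of dimension $5$, with $\T$ smooth and symmetric, and write $j:\T\ra A$ for the inclusion. The part of the cohomology of $\T$ which does not come from $A$ is the primal cohomology
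\[
\bK:=\Ker\left(j_*:H^4(\T,\bZ)\lra H^6(A,\bZ)\right).
\]
The involution $\iota=-1$ of $A$ decomposes $\bK_\bQ$ into two eigenspaces $\bK_\bQ^{\pm1}$, both of which are Hodge substructures. We put
\[
V:=\bK_\bQ^{-1}.
\]

For general $A$, the general Hodge conjecture for $\bK_\bQ$ was established in \cite{ITW}, following the four-dimensional case in \cite{IS}. Izadi and Wang \cite{IW} showed that $\bK_\bQ^{+1}$ is spanned by Hodge classes, and surfaces representing these classes were found in \cite{CDI}. The purpose of this paper is to give a simpler proof of the main result of \cite{IW}, which is

\begin{theorem}[Izadi--Wang]\label{thmmain}
If $(A,\T)$ is very general in $\cA_5$, then $V$ has level $2$ and its only rational Hodge substructures are $0$ and $V$.
\end{theorem}

In integral terms, every nonzero Hodge substructure of $\bK^{-1}=\bK\cap V$ has finite index.

The proof in \cite{IW}, the only earlier one known to us, studies the Prym varieties of a pencil of curves on an Enriques surface. It requires a transversality statement, proved with Lazarsfeld--Mukai bundles, and the limit mixed Hodge structures at the $42$ fibers where the Prym variety degenerates. These reduce the theorem to two simplicity results for abelian fourfolds, taken from \cite{IS} and \cite{KW}.

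Like Izadi and Wang, we take as our model Lefschetz's argument for hyperplane sections \cite[\S7]{Lamotke}. We also share with them one input on theta divisors: the description of the Andreotti--Mayer divisor $N_0=\theta_{null}\cup N_0'$ recalled in Theorem \ref{thmAM}. The difference is that we work with the monodromy around $N_0$, which \cite{IW} removes by a base change. On $V$ it consists of reflections. Their vectors, which we call roots, form two orbits, one for each component of $N_0$ (Section \ref{seclocal}). The proof then has three parts.

First, the roots span $V$ (Section \ref{secspan}). The reason is that the family of theta divisors over a complete curve in the moduli space is an ample divisor, so that its complement is affine.

Second, the two orbits are not orthogonal to each other (Section \ref{secA3}). We see this on a theta divisor with an $A_3$ singularity at a two-torsion point, which we find from the leading terms of the theta series.

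Third, the roots cannot be divided into mutually orthogonal classes (Section \ref{secglobal}). Indeed $\Sp_{10}(\bZ)$ would permute the classes transitively, and there would be at most $8$ of them because $V$ has signature $(40,32)$ (Section \ref{secnumbers}). So the reflections act irreducibly on $V$. We conclude by observing that, at a very general point, they preserve every Hodge substructure.

Several of the ideas have precedents. Vanishing cycles of the same two kinds appear in the work of Lee and Pirola on double covers \cite{LP}. Mumford used the family of theta divisors over a curve to compute the class of $N_0$ \cite{Mumford}. Beauville obtained information on global monodromy from the Milnor lattice of a single singularity \cite{Beauville86}, and the symmetric $A_3$ singularity is Arnold's $B_2$ \cite{Arnold}. Finally, it is known that a non-ordinary double point of $\T$ at a two-torsion point is a limit of pairs of opposite nodes \cite{Debarre,GSM,SV12}, although we do not use this result.

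From now on, singular cohomology has rational coefficients unless otherwise indicated, and cycles on a smooth $\T$ are identified with their Poincar\'e duals.

\section{The Hodge numbers of the anti-invariant part}\label{secnumbers}

By the Lefschetz theorems, $j^*$ is an isomorphism in degrees $\leq3$ and there is a decomposition
\begin{equation}\label{eqsplit}
H^4(\T)=j^*H^4(A)\oplus\bK_\bQ,
\end{equation}
orthogonal for the intersection form $\langle\,,\rangle$. The classes in $\bK_\bQ$ are primitive, because $j^*j_*$ is cup product with the polarization. The following numbers were computed in \cite[\S6]{IW}. We include a direct derivation.

\begin{lemma}\label{lemnumbers}
The Hodge numbers of $V$ are $h^{4,0}=0$, $h^{3,1}=16$ and $h^{2,2}=40$. In particular, $V$ has level $2$, and $\langle\,,\rangle$ is nondegenerate on $V$ of signature $(40,32)$.
\end{lemma}

\begin{proof}
We have $\chi_{top}(\T)=c_4(\T)=[\T]^5=120$. Since $\T$ is smooth, the fixed points of $\iota$ on $\T$ are exactly the $496$ odd two-torsion points. Hence Poincar\'e duality and the Lefschetz fixed point formula give
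\begin{align*}
120&=2(1-10+45-120)+210+\dim\bK_\bQ,\\
496&=2(1+10+45+120)+210+\tr(\iota|\bK_\bQ).
\end{align*}
The dimension is therefore $78$ and the trace is $-66$, so that $\dim V=72$.

The only cohomology of $\cO_A(-\T)$ is a line in degree $5$, which maps onto $H^5(\cO_A)$. Hence $H^k(\cO_A)\cong H^k(\cO_\T)$ for $k\leq4$. This shows that $\bK^{0,4}=0$. As $\Omega^1_A$ is trivial, it also turns the cohomology sequence of $0\ra\cO_\T(-\T)\ra\Omega^1_A|_\T\ra\Omega^1_\T\ra0$ into
\[
0\lra\bK^{1,3}\lra H^4(\cO_\T(-\T))\lra H^4(\Omega^1_A)\lra H^4(\Omega^1_\T)\lra0.
\]
The second term is dual to $H^0(\omega_A(2\T))/H^0(\omega_A(\T))$, which has dimension $31$. The involution acts on it by $-1$, because theta functions of order two are even and $dz_1\wedge\dots\wedge dz_5$ is odd. The next two terms have dimensions $25$ and $h^{3,0}(\T)=10$. Thus $\bK^{1,3}$ lies in $V_\bC$ and has dimension $31-25+10=16$. The signature follows from the Hodge--Riemann relations.
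\end{proof}

\section{Local monodromy along the Andreotti--Mayer divisor}\label{seclocal}

\subsection{The family over Siegel space}
Let $\fH$ be the Siegel upper half space of degree $5$ and put $\G:=\Sp_{10}(\bZ)$. For $\tau\in\fH$, the Riemann theta function $\theta(\tau,z)$ defines a divisor $\T_\tau$ in $A_\tau=\bC^5/(\bZ^5+\tau\bZ^5)$. We refer to \cite{Igusa} for its transformation formula and for the heat equation
\[
2\pi i(1+\delta_{kl})\,\frac{\partial\theta}{\partial\tau_{kl}}=\frac{\partial^2\theta}{\partial z_k\partial z_l}.
\]
For $\sigma\in\G$, the usual isomorphism $A_\tau\ra A_{\sigma\tau}$, followed by translation by a unique two-torsion point, carries $\T_\tau$ to $\T_{\sigma\tau}$. By uniqueness, this defines an action of $\G$ on the family of pairs $(A_\tau,\T_\tau)$. It commutes with $\iota$.

Let $N\subset\fH$ be the locus where $\T_\tau$ is singular. The spaces $V_\tau$ form a $\G$-equivariant variation of Hodge structures on $\cU:=\fH\setminus N$. Fix $\tau\in\cU$ and write $V=V_\tau$. We use two groups
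\[
W\subset G\subset O(V,\langle\,,\rangle).
\]
The group $W$ is the image of $\pi_1(\cU,\tau)$. An element of $G$ is given by parallel transport along a path in $\cU$ from $\tau$ to some $\sigma\tau$, followed by $\sigma^{-1}$. Thus $W$ is normal in $G$, and $G/W$ is a quotient of $\G$.

\subsection{The general singular fibers}
The following description of the image $N_0$ of $N$ in $\cA_5=\G\backslash\fH$ comes from \cite{Beauville77,Mumford,SV85,Debarre}, with a correction in \cite{GSM}. It is stated in this form in the introduction of \cite{FGSMV}.

\begin{theorem}\label{thmAM}
The locus $N_0$ is a divisor with exactly two irreducible components, $\theta_{null}$ and $N_0'$. At a general point of $\theta_{null}$, the only singularity of $\T$ is a node (an ordinary double point) at a two-torsion point. At a general point of $N_0'$, the only singularities are two distinct nodes $p$ and $-p$.
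\end{theorem}

Choose a dense Zariski open subset of $N_0$ on which this description holds, and call the points of $N$ above it \emph{good}. The other points of $N$ form an analytic subset of codimension at least $2$ in $\fH$.

\subsection{The roots}
Near a node of a good fiber, the Morse lemma with parameters gives coordinates $w_k$ along the fibers in which
\[
\theta=w_1^2+\dots+w_5^2-c(\tau).
\]
The heat equation shows that $dc\neq0$. Opposite nodes give the same function $c$, so $c$ is a local equation of $N$. Each node gives a vanishing $4$-sphere $\delta$ in the nearby smooth fibers, with $\langle\delta,\delta\rangle=2$. It belongs to $\bK_\bQ$ because it lies in a ball of $A_\tau$. By the Picard--Lefschetz formula \cite[\S6]{Lamotke}, a small loop around $N$ acts by $v\mapsto v-\sum\langle v,\delta\rangle\delta$, with one term for each node.

Over $\theta_{null}$, the coordinates can be chosen so that $\iota(w)=-w$. Then $\iota$ is the antipodal map of the sphere and has degree $-1$. So $r:=\delta$ lies in $V$. We call it a \emph{short root}.

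Over $N_0'$, there are two disjoint spheres $\delta$ and $\iota\delta$. We call $r:=\delta-\iota\delta\in V$ a \emph{long root}. It satisfies $\langle r,r\rangle=4$ and
\begin{equation}\label{eqlong}
\langle v,r\rangle=2\langle v,\delta\rangle=-2\langle v,\iota\delta\rangle\qquad\text{for all }v\in V.
\end{equation}

In both cases the local monodromy on $V$ is the reflection
\[
s_r(v)=v-2\frac{\langle v,r\rangle}{\langle r,r\rangle}\,r.
\]
We use the same names for all the classes obtained from these $\pm r$ by parallel transport in $\cU$.

\begin{lemma}\label{lemroots}
The group $W$ is generated by the reflections in the roots. The short roots form one $G$-orbit, and so do the long roots.
\end{lemma}

\begin{proof}
As $\fH$ is simply connected, a loop in $\cU$ bounds a disk in $\fH$. We may assume that the disk meets $N$ transversely and only at good points. This proves the first assertion.

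The good points of an irreducible component of $N$ form a connected manifold, along which the pair $\pm r$ is locally constant. Since also $s_r(r)=-r$, the roots coming from this component form one $W$-orbit. Finally, $\theta_{null}$ and $N_0'$ are irreducible, so $\G$ permutes transitively the components of $N$ above each of them.
\end{proof}

\section{The span of the roots}\label{secspan}

\subsection{A complete curve}
The principal congruence subgroup $\G(4)$ acts freely on $\fH$, and our family descends to $M:=\G(4)\backslash\fH$. The Satake compactification of $M$ is projective, with boundary of codimension $5$ \cite{BB}. Cutting it by general hyperplanes, we obtain a smooth complete curve $C\subset M$ which meets the image of $N$ in finitely many points, all of them good. Let $X\ra C$ be the family of abelian varieties and $T\subset X$ the family of theta divisors.

\begin{lemma}\label{lemample}
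The divisor $T$ is ample on $X$.
\end{lemma}

\begin{proof}
Put $Y:=\Img\tau$, $\eta:=\Img z$ and
\[
\varphi:=2\pi\,{}^t\eta Y^{-1}\eta-\tfrac12\log\det Y.
\]
By the transformation formula, the classical norm $e^{-\varphi}|\theta|^2$ is invariant under the periods and under $\G(4)$. Hence $e^{-\varphi}$ defines a Hermitian metric on $\cO_X(T)$. The second derivative of $\varphi$ in a direction $(\dot Y,\dot\eta)\neq0$ is
\[
4\pi\,{}^tvY^{-1}v+\tfrac12\tr\bigl((Y^{-1}\dot Y)^2\bigr)>0,\qquad\text{where }v:=\dot\eta-\dot YY^{-1}\eta.
\]
Since $\varphi$ depends only on the imaginary parts of $(\tau,z)$, this says that it is strictly plurisubharmonic on $\fH\times\bC^5$. So the metric has positive curvature, and Kodaira's embedding theorem applies.
\end{proof}

\subsection{The affine complement}
By the theorem of Andreotti and Frankel \cite[Theorem 7.2]{Milnor}, a smooth affine variety $Z$ of dimension $n$ has the homotopy type of a CW complex of dimension at most $n$. By Poincar\'e duality, every local system $E$ on $Z$ therefore satisfies
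\begin{equation}\label{eqAF}
H^k_c(Z,E)=0\qquad\text{for }k<n.
\end{equation}

\begin{proposition}\label{propspan}
The roots span $V$.
\end{proposition}

\begin{proof}
Let $L_\tau\subset V_\tau$ be the subspace orthogonal to all the roots. We must show that it is zero. By Lemma \ref{lemroots}, the $L_\tau$ form a constant local system on $\cU$. It extends to $\fH$ together with its $\G$-action, and so descends to $M$. Let $L$ be its restriction to $C$.

Put $U:=X\setminus T$, and let $q:T\ra C$ and $u:U\ra C$ be the projections. Away from the singular fibers, $L$ is a subsheaf of $R^4q_*\bQ$. A singular fiber $\T_{t_0}$ is obtained from a nearby fiber $\T_t$ by collapsing the vanishing spheres. Hence $H^4(\T_{t_0})$ is the subspace of $H^4(\T_t)$ orthogonal to these spheres, and by \eqref{eqlong} it contains $L_t$. So the inclusion $L\subset R^4q_*\bQ$ extends over all of $C$. Compose it with the connecting map of the pair $(X,T)$:
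\[
\psi:L\lra R^4q_*\bQ\lra R^5u_!\bQ.
\]
At a smooth fiber the second map has kernel $j^*H^4(A_t)$, so $\psi_t$ is injective by \eqref{eqsplit}.

All the fibers of $u$ are smooth affine fivefolds. Thus $R^ku_!\bQ=0$ for $k<5$ by \eqref{eqAF}, and the Leray spectral sequence gives
\[
\Hom(L,R^5u_!\bQ)=H^0(C,R^5u_!u^*L^\vee)=H^5_c(U,u^*L^\vee).
\]
By Lemma \ref{lemample}, $U$ is a smooth affine sixfold, so this group vanishes by \eqref{eqAF}. Therefore $\psi=0$ and $L=0$.
\end{proof}

\section{The roots near a singularity of type \texorpdfstring{$A_3$}{A3}}\label{secA3}

\subsection{The construction of the singularity}
Put $m:=(\frac12,\frac12,0,0,0)$ and
\[
f(\tau,z):=\sum_{k\in\bZ^5+m}\exp\bigl(\pi i\,{}^tk\tau k+2\pi i\,{}^tk(z+m)\bigr).
\]
This function is even in $z$. It is an equation of $\T_\tau$ in coordinates centered at the two-torsion point $\tau m+m$. Let $H(\tau)$ be its Hessian matrix at $z=0$.

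\begin{lemma}\label{lemA3}
There is a point $\tau_0\in\fH$ such that
\begin{enumerate}
\item the functions $f(\tau,0)$ and $\det H(\tau)$ vanish at $\tau_0$ and have independent differentials there;
\item $H(\tau_0)$ has rank $4$, and the quartic term of $f(\tau_0,z)$ is nonzero on its kernel.
\end{enumerate}
\end{lemma}

\begin{proof}
For $n\in\bZ^3$ put $Q(n):=n_1^2-n_1n_2+n_2^2+n_3^2$. For $s$ near $-\frac12$, $t$ bounded and $\epsilon>0$ small, define a point of $\fH$ by
\[
\tau=\begin{pmatrix}P&B\\{}^tB&S\end{pmatrix},\qquad
P=\begin{pmatrix}i&2\pi i\epsilon^2t\\2\pi i\epsilon^2t&i\end{pmatrix},\qquad
B=\frac13\begin{pmatrix}1&1&1\\1&1&1\end{pmatrix},
\]
where $S$ is the symmetric matrix with $\pi i\,{}^tnSn=2Q(n)\log\epsilon+n_1n_2\log s$. Write $z=(\epsilon x,y/2\pi)$ with $x\in\bC^2$ and $y\in\bC^3$. Summing first over $k_1$ and $k_2$, we find
\[
f(\tau,z)=\sum_{n\in\bZ^3}\epsilon^{2Q(n)}s^{n_1n_2}e^{i\,{}^tny}\,\xi(P,\epsilon x+Bn),
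\]
where $\xi$ is the analogue of $f$ in dimension $2$, with $m=(\frac12,\frac12)$. The factors $\xi(P,\epsilon x+Bn)$ are bounded independently of $n$, because $B$ is real.

When $P_{12}=0$ we have $\xi(P,x)=\vartheta(x_1)\vartheta(x_2)$, where $\vartheta$ is the odd Jacobi theta function of modulus $i$. The zeros of $\vartheta$ are the points of $\bZ+i\bZ$, they are simple, and $\vartheta(x+1)=-\vartheta(x)$. So $\lambda:=\vartheta'(0)^2$ and $\mu:=2\vartheta(\pm\frac13)^2=2\vartheta(\pm\frac23)^2$ are nonzero.

By the heat equation, the term $n=0$ is $\epsilon^2\lambda(x_1x_2+t)+O(\epsilon^4)$. The vectors with $Q(n)=1$ are $\pm e_1,\pm e_2,\pm e_3$ and $\pm(e_1+e_2)$, and the remaining terms add up to $O(\epsilon^4)$. Hence, as $\epsilon\ra0$, the function $\epsilon^{-2}f$ converges to
\[
F:=\lambda(x_1x_2+t)+\mu\bigl(\cos y_1+\cos y_2+\cos y_3+s\cos(y_1+y_2)\bigr).
\]
The convergence is locally uniform in $(s,t,x,y)$, so all derivatives converge too.

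At the origin, $F$ has value $\lambda t+\mu(3+s)$ and Hessian determinant $\lambda^2\mu^3(1+2s)$. These two functions of $(s,t)$ have a common zero with independent differentials, at $(-\frac12,-\frac{5\mu}{2\lambda})$. There the kernel of the Hessian is the line $x=0$, $y_1=y_2$, $y_3=0$, and on this line
\[
F=-\mu(1-\cos y_1)^2=-\tfrac{\mu}{4}y_1^4+\cdots.
\]
For small $\epsilon$, the corresponding two functions for $\epsilon^{-2}f$ therefore have a common zero nearby, again with independent differentials. This gives (1). The conditions in (2) are open among functions with degenerate Hessian, so they hold at this zero as well.
\end{proof}

\subsection{Two roots which meet}
We can now compare the two orbits.

\begin{proposition}\label{propmeet}
There exist a short root and a long root which are not orthogonal.
\end{proposition}

\begin{proof}
Apply the Morse lemma with parameters, $\iota$-equivariantly, in four directions complementary to $\Ker H(\tau_0)$. Near $(\tau_0,0)$ this gives coordinates with $\iota(w)=-w$ and $f=w_1^2+\dots+w_4^2+h(\tau,w_5^2)$. Since $f$ has no cubic term, Lemma \ref{lemA3}(2) says that $h(\tau_0,w_5^2)$ has order $4$ in $w_5$. After Weierstrass preparation of $h$ and a rescaling of $w_1,\dots,w_4$ by an even unit, the equation of $\T_\tau$ becomes
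\[
w_1^2+\dots+w_4^2+w_5^4+a(\tau)w_5^2+b(\tau)=0.
\]
Up to units, $b$ is $f(\tau,0)$ and, along $b=0$, $a$ is $\det H(\tau)$. So, by Lemma \ref{lemA3}(1), $a$ and $b$ are part of a coordinate system centered at $\tau_0$.

Choose $\tau$ so that $w_5^4+aw_5^2+b=(w_5^2-\alpha^2)(w_5^2-\beta^2)$, with $0<\alpha<\beta$ small. Writing $w'=(w_1,\dots,w_4)$, consider the two $4$-spheres
\begin{align*}
\gamma&:=\{w\in\T_\tau:\ w'\in i\bR^4,\ -\alpha\leq w_5\leq\alpha\},\\
\delta&:=\{w\in\T_\tau:\ w'\in\bR^4,\ \alpha\leq w_5\leq\beta\}.
\end{align*}
They meet only at $(0,\alpha)$, where their tangent spaces are $i\bR^4$ and $\bR^4$. So $\langle\gamma,\delta\rangle=\pm1$. As $\alpha\ra0$, the sphere $\gamma$ vanishes at the node $w=0$. As $\alpha\ra\beta$, the sphere $\delta$ vanishes at the node $(0,\beta)$, which is not fixed by $\iota$.

These two paths end on the hypersurfaces $b=0$ and $a^2=4b$. Both hypersurfaces are contained in $N$, so good points are dense in them. Move $\tau$ and the paths slightly, keeping the endpoints on these hypersurfaces, so that the endpoints are good and the rest of the paths lies in $\cU$. The spheres move by an isotopy. Now $\gamma$ is a short root and $\delta-\iota\delta$ is a long root, and their product is $\pm2$ by \eqref{eqlong}.
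\end{proof}

\section{Global monodromy}\label{secglobal}

\subsection{The irreducibility of the reflection group}
To pass from $G$ to $W$ we need

\begin{lemma}\label{lemSp}
Every homomorphism from $\G$ to the symmetric group $S_8$ is trivial.
\end{lemma}

\begin{proof}
Let $a_1,b_1,\dots,a_5,b_5$ be a symplectic basis. We use two standard facts: $\G$ is perfect, and it is generated by the transvections in the vectors $a_k$, $b_k$ and $a_k-a_{k+1}$ (see \cite[Chapters 4--6]{FM}).

Let $J_k\subset S_8$ be the image of the copy of $\SL_2(\bZ)$ acting on $\bZ a_k+\bZ b_k$. The five groups $J_k$ are conjugate and commute with each other. Hence $J_1\cdots J_5$ surjects onto the product of their inner automorphism groups, and $|\Inn J_1|^5$ divides $8!=2^7\cdot3^2\cdot5\cdot7$. So $\Inn J_1$ has order at most $2$. Being cyclic, it is trivial, and $J_1$ is abelian.

The transvections in $a_1$ and $b_1$ are conjugate in $\SL_2(\bZ)$, so they have the same image. By conjugation, this holds for any two vectors with symplectic product $\pm1$, and hence for all the generators above. The image of $\G$ is thus cyclic and perfect.
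\end{proof}

\begin{proposition}\label{propirr}
The group $W$ acts irreducibly on $V$.
\end{proposition}

\begin{proof}
Form a graph on the set of roots by joining two of them when they are not orthogonal. The spans of its connected components are mutually orthogonal and, by Proposition \ref{propspan}, add up to $V$. Since the form is nondegenerate, we obtain an orthogonal direct sum
\[
V=V_1\oplus\dots\oplus V_n.
\]
By Proposition \ref{propmeet}, one component contains roots of both lengths. So $G$ permutes the components transitively, by Lemma \ref{lemroots}. The $V_k$ are therefore isometric, and Lemma \ref{lemnumbers} shows that $n$ divides both $40$ and $32$. Hence $n\leq8$.

A reflection $s_r$ fixes every root outside the component of $r$. Thus $W$ preserves each component, and the transitive action of $G$ factors through $G/W$, a quotient of $\G$. Lemma \ref{lemSp} now gives $n=1$.

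Let $E\neq0$ be a $W$-stable subspace. By the formula for $s_r$, it contains every root to which it is not orthogonal. There is such a root, since the roots span $V$. As the graph is connected, $E$ contains all the roots, and $E=V$.
\end{proof}

\subsection{Proof of Theorem \ref{thmmain}}
The level was computed in Lemma \ref{lemnumbers}.

Trivialize the local system $V_\tau$ on the universal cover $\widetilde\cU$ of $\cU$. For each $e\in\End_\bQ(V)$, the points where $e$ preserves the Hodge filtration form a closed analytic subset $Z_e\subset\widetilde\cU$. Take $\tau\in\cU$ outside the images of the countably many $Z_e\neq\widetilde\cU$. (By the algebraicity of Hodge loci \cite{CDK}, this holds outside a countable union of proper algebraic subvarieties of $\cA_5$.)

The Hodge structures at the points of $\widetilde\cU$ above $\tau$ are the $W$-translates of $V_\tau$. By the choice of $\tau$ they all have the same endomorphisms. They therefore have the same Hodge substructures, since a substructure of a polarized Hodge structure is the image of a Hodge projector. In other words, $W$ permutes the Hodge substructures of $V_\tau$.

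In particular, the space of Hodge classes, which is the sum of the one-dimensional substructures, is $W$-stable. It is not all of $V_\tau$, because $h^{3,1}\neq0$. By Proposition \ref{propirr} it is zero.

Now let $E\subset V_\tau$ be a Hodge substructure and let $r$ be a root. Then $E\cap s_r(E)$ is a Hodge substructure containing $E\cap r^\perp$. Its orthogonal complement in $E$ is thus a Hodge substructure of dimension at most $1$, and so is zero. Hence $s_r(E)=E$. By Lemma \ref{lemroots}, $E$ is $W$-stable, and by Proposition \ref{propirr} it is $0$ or $V_\tau$.
\qed

\end{document}
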